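# A short proof of the Fulger–Murayama theorem on nef classes on the square of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulger and Murayama proved that the square-zero class $2f_1+(g+1)f_2-\delta$ is nef on $C\times C$ for a very general complex curve $C$ of genus $g\neq2$. We give a proof of about one page. We glue $g$ two-cycles of the map $z\mapsto z^g$ to make a nodal curve, and then use the universal property of the blow-up of the diagonal. No interpolation theory and no resolution of singularities is needed. The same method gives further nef classes of square zero.

## 1. Introduction

We work over $\mathbb C$. Let $C$ be a smooth projective curve of genus $g$. On $C\times C$, let $f_1,f_2$ be the numerical classes of the fibres of the two projections, and let $\delta$ be the class of the diagonal. Then $f_i^2=0$, $f_1\cdot f_2=f_i\cdot\delta=1$ and $\delta^2=2-2g$. Put

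$$D_{a,b}=(a+1)f_1+(b+1)f_2-\delta,\qquad\text{so that}\qquad D_{a,b}^2=2(ab-g).$$

We reprove the main theorem of [FM].

**Theorem A** (Fulger–Murayama [FM, Theorem 3.8]). *If $C$ is a very general curve of genus $g\neq2$, then $D_{1,g}=2f_1+(g+1)f_2-\delta$ is nef.*

This class has square zero, so it lies on the boundary of the nef cone. Genus $2$ must be excluded, because there the class has degree $2+3-6=-1$ on the graph of the hyperelliptic involution.

### Previous results

Fulger and Murayama ask whether $D_{a,b}$ is nef for all $a,b>0$ with $ab=g$, when $C$ is very general of large genus [FM, Question 1.3]. Theorem A is the case $a=1$.

Kouvidakis [K] proved the symmetric case $a=b$ when $g$ is a perfect square. Ciliberto and Kouvidakis [CK] reduced the symmetric case for $g\ge10$ to Nagata's conjecture, and Ross [Ro] gave another proof of this reduction. A proof of Nagata's conjecture was released in 2026 [O]. These results concern a different ray from the one in Theorem A. For arbitrary curves of positive genus, Rabindranath [Rab, Proposition 3.2], adapting an argument of Vojta, obtains a family of nef classes that includes $2f_1+2gf_2-\delta$.

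The only earlier proof of Theorem A that I know is the one in [FM]. It degenerates $C$ to a general rational curve with $g$ nodes, and it has two substantial parts.

1. **Interpolation.** One shows that a smooth curve of class $f_1+gf_2$ passes through $g$ general symmetric pairs of points in $\mathbb P^1\times\mathbb P^1$. This rests on [FM, Lemma 3.10], whose seven-step proof uses Cremona transformations, dimension counts with exceptional cases, and an irreducibility argument.
2. **Resolution.** One chooses a smoothing with smooth total space and resolves the $g^2$ singular points of its fibre square. The central fibre then consists of $g^2$ quadrics and a surface whose normalization is $\mathbb P^1\times\mathbb P^1$ blown up at $4g^2$ points. A corrected divisor class is computed on each component, using [Ro, Lemmas 3.1 and 3.2].

### What is new

We keep the degeneration to a rational nodal curve, as in [CK], [Ro] and [FM]. We also keep the use in [FM] of an irreducible curve of square zero. Both parts above are removed.

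1. **The curve is chosen before the points.** One special configuration suffices, and the graph of $z\mapsto z^g$ contains one. Interpolation is replaced by counting the roots of $z^{g^2}=z$ (Lemma 1).
2. **We blow up the diagonal instead of resolving singularities.** The universal property then produces the right divisor class from one local computation (Lemma 2). We never need to know whether the total space is smooth or what its exceptional fibres are.

Blowing up the diagonal of a nodal family is a standard construction in other contexts; see [Ran] and [CEP]. The idea of proving nefness by specializing points onto a curve goes back to Nagata.

The method also settles further cases of the question above.

**Theorem B.** *Let $a,b$ be positive integers with $(a-b)^2\ge a+b$. If $C$ is a very general curve of genus $g=ab$, then $D_{a,b}$ is nef.*

For example, $3f_1+(1+g/2)f_2-\delta$ is nef for every even $g\ge10$. To my knowledge, the cases $a,b\ge2$ are new. Theorem B is proved in Section 4 and is not used for Theorem A.

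## 2. Standard facts

Besides basic intersection theory, we use the following three general facts. The first two are also used in [FM].

**(F1) Stable curves** [DM, §§1 and 3]. For $g\ge2$ there is a flat projective family $\mathcal C\to T$ of stable curves of genus $g$, over an irreducible variety $T$, in which every stable curve of genus $g$ occurs. One can take the universal tricanonically embedded stable curve. The relative dualizing sheaf $\omega_{\mathcal C/T}$ is a line bundle of degree $2g-2$ on every fibre.

The smooth fibres lie over a dense open subset of $T$ that surjects onto $M_g$. So it suffices to prove our statements for the fibre $C_t$ over a very general $t\in T$.

**(F2) Nefness in families** [L, Proposition 1.4.14]. Let $Y\to T$ be a surjective projective morphism of varieties. If a $\mathbb Q$-line bundle on $Y$ is nef on one fibre, then it is nef on a very general fibre.

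**(F3) Blow-ups** [H, II.7, in particular Propositions 7.13 and 7.14]. Let $\pi\colon Y\to W$ be the blow-up of a variety along a closed subscheme $S\subsetneq W$. Then $E=\pi^{-1}(S)$ is a Cartier divisor, $-E$ is $\pi$-ample, and $\pi$ is an isomorphism over the open set where the ideal of $S$ is invertible. If the preimage of $S$ under a morphism $X\to W$ is a Cartier divisor $G$, then the morphism lifts to $j\colon X\to Y$, and $j^*E=G$.

All preimages of subschemes are scheme-theoretic, and $\equiv$ denotes numerical equivalence.

## 3. Proof of Theorem A

Let $Q=\mathbb P^1\times\mathbb P^1$, with fibre classes $f_1,f_2$ and diagonal $\Delta_Q\equiv f_1+f_2$. Given $2g$ distinct points $x_1,y_1,\dots,x_g,y_g\in\mathbb P^1$, put

$$Z=\{(x_i,y_i),\ (y_i,x_i)\ :\ 1\le i\le g\}\subset Q.$$

Let $\sigma\colon X\to Q$ be the blow-up of these $2g$ points, let $F$ be the sum of the exceptional curves, and put

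$$M_{a,b}=\sigma^*(af_1+bf_2)-F.$$

**Lemma 1.** *If $g\ge3$, the points $x_i,y_i$ can be chosen so that $M_{1,g}$ is nef.*

*Proof.* The equation $z^{g^2}=z$ has $g^2$ distinct complex roots, and exactly $g$ of them satisfy $z^g=z$. The map $z\mapsto z^g$ swaps the remaining roots in $g(g-1)/2$ disjoint pairs. Since $g\ge3$, we can choose $g$ of these pairs $\{x_i,y_i\}$.

Then $Z$ lies on the graph $\Gamma=\{(z^g,z):z\in\mathbb P^1\}$, which is a smooth irreducible curve of class $f_1+gf_2$. The strict transform of $\Gamma$ has class $M_{1,g}$ and self-intersection $2g-2g=0$. An irreducible curve of square zero on a smooth projective surface is nef. ∎

**Lemma 2.** *Let $g\ge2$ and $a,b\in\mathbb Z$. If $M_{a,b}$ is nef for one choice of the points $x_i,y_i$, then $D_{a,b}$ is nef for a very general curve of genus $g$.*

*Proof.* Glue $x_i$ to $y_i$ for each $i$. This gives an irreducible stable curve $C_0$ of genus $g$, with $g$ nodes and normalization $\nu\colon\mathbb P^1\to C_0$. It is the fibre of the family in (F1) over some point $0\in T$.

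*Step 1: extend the class over the family.* The fibre square $W=\mathcal C\times_T\mathcal C$ is a variety, since it is flat over $T$ with integral generic fibre. Let $\pi\colon Y\to W$ be the blow-up of the diagonal $\Delta\subset W$, and let $E=\pi^{-1}(\Delta)$. The diagonal is Cartier away from the points $(n,n)$ with $n$ a node of a fibre, so $\pi$ is an isomorphism away from these points.

Let $h_i$ be the pullback to $Y$ of $c_1(\omega_{\mathcal C/T})/(2g-2)$ from the $i$-th factor, and put

$$N=(a+1)h_1+(b+1)h_2-E.$$

If $C_t$ is smooth, then $Y_t=C_t\times C_t$ and $N|_{Y_t}\equiv D_{a,b}$. By (F2), it suffices to show that $N$ is nef on $Y_0$.

*Step 2: map $X$ to $Y_0$.* We claim that

$$(\nu\times\nu)^{-1}(\Delta)=\Delta_Q\sqcup Z\qquad\text{as schemes, with $Z$ reduced.}$$

This is clear on the level of sets, and the scheme structure needs checking only over the points $(n,n)$. Near a node $n$, write $C_0=\{uv=0\}$ in analytic coordinates. The diagonal of $C_0\times C_0$ has ideal $(u_1-u_2,\,v_1-v_2)$. Up to exchanging $u$ and $v$, there are two cases, in each of which $r,s$ denote local coordinates on $Q$.

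- On the product of a branch with itself, $(u_1,v_1,u_2,v_2)=(r,0,s,0)$. The ideal becomes $(r-s)$, which defines $\Delta_Q$.
- On the product of the two different branches, $(u_1,v_1,u_2,v_2)=(r,0,0,s)$. The ideal becomes $(r,s)$, which defines a reduced point of $Z$.

This proves the claim. The preimage of $\Delta$ in $X$ is therefore the Cartier divisor $\sigma^*\Delta_Q+F$. By (F3), the map $(\nu\times\nu)\circ\sigma$ lifts to a morphism $j\colon X\to Y_0\subset Y$ with $j^*E=\sigma^*\Delta_Q+F$. Also $j^*h_i\equiv\sigma^*f_i$, because $\nu^*\omega_{C_0}$ has degree $2g-2$. Hence

$$j^*N\equiv\sigma^*\big((a+1)f_1+(b+1)f_2-\Delta_Q\big)-F\equiv M_{a,b},$$

which is nef by hypothesis.

*Step 3: test on curves.* The map $\pi\circ j$ sends $X$ onto $C_0\times C_0$, and $\pi$ is an isomorphism away from the points $(n,n)$. So $Y_0$ is the union of the closed set $j(X)$ and the $g$ fibres $\pi^{-1}(n,n)$. Any irreducible curve $B\subset Y_0$ lies in one of these sets.

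- If $B\subset j(X)$, then $B$ is the image of an irreducible curve in $X$. So $N\cdot B\ge0$ by Step 2 and the projection formula.
- If $B\subset\pi^{-1}(n,n)$, then $h_1\cdot B=h_2\cdot B=0$. So $N\cdot B=-E\cdot B>0$, since $-E$ is $\pi$-ample.

Thus $N$ is nef on $Y_0$. ∎

*Proof of Theorem A.* For $g\ge3$, combine Lemmas 1 and 2.

For $g=0$, we have $\delta=f_1+f_2$, so $D_{1,0}=f_1$ is nef.

For $g=1$, choose an origin on $C$ and let $R=\{(z,-z):z\in C\}$. This is a fibre of the addition map, so it is nef and $R^2=0$. Moreover $R\cdot f_i=1$ and $R\cdot\delta=4$. It follows that $D_{1,1}-R$ has square zero and is orthogonal to the ample class $f_1+f_2$. By the Hodge index theorem $D_{1,1}\equiv R$, so $D_{1,1}$ is nef. ∎

## 4. Proof of Theorem B

The hypothesis forces $a\ne b$ and $g=ab\ge3$. By Lemma 2, it suffices to find distinct points $x_i,y_i$ for which $M_{a,b}$ is nef. Once again we choose the curve before the points.

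Let $\tau$ be the involution of $Q$ that swaps the factors, and let $\Gamma$ be a general curve of class $af_1+bf_2$. By Bertini's theorem, $\Gamma$ is smooth and irreducible.

The curve $\Gamma$ also meets $\tau\Gamma$ transversally. Indeed, this is an open condition on the linear system, so one example suffices. Take disjoint sets $A,B\subset\mathbb P^1$ of sizes $a$ and $b$. The divisor $(A\times\mathbb P^1)\cup(\mathbb P^1\times B)$ meets its image under $\tau$ exactly in $(A\times A)\cup(B\times B)$, and it does so transversally.

Thus $\Gamma\cap\tau\Gamma$ is a $\tau$-invariant set of $\Gamma\cdot\tau\Gamma=a^2+b^2$ distinct points. At most $\Gamma\cdot\Delta_Q=a+b$ of them lie on the diagonal. By hypothesis,

$$a^2+b^2-(a+b)\ge2ab=2g.$$

So $\Gamma$ contains $2g$ distinct points of the form $z_1,\tau z_1,\dots,z_g,\tau z_g$. On the blow-up of these points, the strict transform of $\Gamma$ is irreducible of square $2ab-2g=0$. Its class $\sigma^*(af_1+bf_2)-F$ is therefore nef.

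It remains to make the $2g$ coordinates of $z_1,\dots,z_g$ distinct. The tuples $(z_1,\dots,z_g)$ for which the $2g$ points $z_i,\tau z_i$ are distinct form an irreducible open set $U\subset Q^g$. Apply (F2) to the blow-up of $Q\times U$ along the corresponding $2g$ disjoint sections. It shows that the class remains nef for a very general tuple in $U$. Such a tuple $z_i=(x_i,y_i)$ has $2g$ distinct coordinates, so Lemma 2 applies. ∎

## References

[CEP] J. Coelho, E. Esteves and M. Pacini, *Degree-2 Abel maps for nodal curves*, arXiv:1212.1123.

[CK] C. Ciliberto and A. Kouvidakis, *On the symmetric product of a curve with general moduli*, Geom. Dedicata 78 (1999), 327–343.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.

[FM] M. Fulger and T. Murayama, *New constructions of nef classes on self-products of curves*, arXiv:2101.09827. Numbering refers to the arXiv version.

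[H] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[K] A. Kouvidakis, *Divisors on symmetric products of curves*, Trans. Amer. Math. Soc. 337 (1993), 117–128.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

[O] OpenAI, *Nagata's conjecture for plane curves*, preprint, September 23, 2026. See also the exposition *On OpenAI's proof of the Nagata conjecture*, arXiv:2610.30050.

[Rab] A. Rabindranath, *Some surfaces with non-polyhedral nef cones*, Proc. Amer. Math. Soc. 147 (2019), 15–20.

[Ran] Z. Ran, *Cycle map on Hilbert schemes of nodal curves*, arXiv:math/0410036.

[Ro] J. Ross, *Seshadri constants on symmetric products of curves*, Math. Res. Lett. 14 (2007), 63–75.
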